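\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\wo}{\setminus}
\newcommand{\of}{\subseteq}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{The maximum number of complete subgraphs in a graph with a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n=am+b$ with $0\le b<m$. Cutler and Radcliffe showed that $aK_m\cup K_b$ has the most complete subgraphs among $n$-vertex graphs containing no star with $m$ edges. A conjecture of Alon and Shikhelman, stated explicitly by Gerbner and Palmer, asserts that the same graph has the most copies of $K_t$, for each $t\ge3$, when any one tree with $m$ edges is forbidden. For general trees this was known when $t\ge C\log m$.

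We extend the Cutler--Radcliffe theorem from stars to all trees. We also prove the conjecture, for all $n$ and all $t\ge 3$, for all but finitely many trees. In both cases we determine the extremal graphs.
\end{abstract}

\section{Introduction}

A basic problem of extremal enumeration asks how many complete subgraphs a graph can have when some sparse structure is forbidden. We call any complete subgraph, including the empty one, a \emph{clique}. We write $k(G)$ for the number of cliques of $G$ and $k_t(G)$ for the number with $t$ vertices. Our starting point is the following theorem from \cite{CR}.

\begin{theorem}[Cutler, Radcliffe]\label{thm:CR}
Let $n=am+b$ with $0\le b<m$. If $G$ has $n$ vertices and $\Delta(G)\le m-1$, then $k(G)\le k(aK_m\cup K_b)$. Equality holds exactly for $aK_m\cup K_b$ and, when $m=3$, for $(a-1)K_3\cup C_4$ and $(a-1)K_3\cup C_5$.
\end{theorem}

Gan, Loh and Sudakov \cite{GLS} conjectured that $aK_m\cup K_b$ also maximizes $k_t$ for each $t\ge3$, and reduced this to the case of triangles. Chase \cite{Chase} settled that case, and Chao and Dong \cite{CD} found a proof that treats all $t$ at once.

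The degree condition says that $G$ is $K_{1,m}$-free, that is, has no subgraph $K_{1,m}$. Since $aK_m\cup K_b$ contains no tree with $m$ edges, it is natural to replace the star by an arbitrary tree. For edges this is the Erd\H{o}s--S\'os conjecture, which was proved in 2026 by the AI system GPT-6 Astra; see Riordan and Scott \cite{RS} and Wood \cite{Wood}.

\begin{theorem}[Erd\H{o}s--S\'os theorem]\label{thm:ES}
A graph with average degree greater than $m-1$ contains every tree with $m$ edges.
\end{theorem}

For larger cliques the corresponding statement was proposed by Alon and Shikhelman \cite[Section 6]{AS} and formulated by Gerbner and Palmer \cite[Conjecture 6.5]{GP}.

\begin{conjecture}\label{conj}
Let $T$ be a tree with $m$ edges and let $n=am+b$ with $0\le b<m$. If $G$ is a $T$-free graph on $n$ vertices and $t\ge3$, then $k_t(G)\le k_t(aK_m\cup K_b)$.
\end{conjecture}

An argument of Gerbner, Methuku and Palmer \cite{GMP} derives the case $b=0$ from Theorem~\ref{thm:ES}. Chakraborti and Chen \cite{CC} proved the conjecture for paths. For arbitrary trees, Zhou and Yuan \cite{ZY} treated $t=m-1$ and $t=m-2\ge5$, and Cheng and Tang \cite{CT} treated $t\ge(2m+1)/3$. The strongest results we know of are due to Zhao and Peng \cite{ZP}. They proved the conjecture for $t\ge C\log m$, and for all $t$ when at least $(m-2)/2$ leaves of $T$ have a common neighbor. They single out small cliques, and especially triangles, as the main remaining case.

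We extend Theorem~\ref{thm:CR} to every tree, and we prove Conjecture~\ref{conj} for every sufficiently large tree.

\begin{main}
There is an absolute constant $m_0$ such that the following holds. Let $T$ be a tree with $m\ge1$ edges, let $n=am+b$ with $0\le b<m$, and let $G$ be a $T$-free graph on $n$ vertices.
\begin{enumerate}[(a)]
\item We have $k(G)\le k(aK_m\cup K_b)$. Equality holds exactly for $aK_m\cup K_b$ and, when $T=K_{1,3}$, for $(a-1)K_3\cup C_4$ and $(a-1)K_3\cup C_5$.
\item If $m\ge m_0$ and $3\le t\le m$, then
\[
k_t(G)\le a\binom mt+\binom bt .
\]
Equality holds exactly for the graphs $aK_m\cup H$, where $H=K_b$ if $b\ge t$, and $H$ is any graph on $b$ vertices if $b<t$.
\end{enumerate}
\end{main}

A $T$-free graph has no clique with more than $m$ vertices, so the logarithmic threshold of \cite{ZP} becomes a constant.

\begin{maincor}
Conjecture~\ref{conj} holds, for all $n$, for all but finitely many pairs $(T,t)$. In particular it holds for every tree when $t\ge m_0$.
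\end{maincor}

The constant $m_0$ depends on the regularity lemma and we do not estimate it. We do not settle Conjecture~\ref{conj} for the trees with fewer than $m_0$ edges.

Section~\ref{sec:weak} collects some simple bounds, and Section~\ref{sec:outline} describes the plan. The work for part (a) is done in Section~\ref{sec:strong}. Sections~\ref{sec:critical}--\ref{sec:def} deal with triangles, and Section~\ref{sec:proof} completes the proof.

\section{Weak bounds}\label{sec:weak}

Throughout, $T$ is a tree with $m$ edges, and $\lambda$ is the largest number of leaves of $T$ with a common neighbor. We write $|H|$ for the number of vertices of $H$. For $n=am+b$ with $0\le b<m$, put
\[
F(n)=a(2^m-1)+2^b,\qquad f_t(n)=a\binom mt+\binom bt,\qquad f(n)=f_3(n).
\]
By convexity, $f_t(n)$ is the largest value of $\sum\binom{n_i}t$ over partitions of $n$ into parts $n_i\le m$. Hence $f_t$ is nondecreasing and superadditive. The first lemma is the argument of \cite{GMP}.

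\begin{lemma}\label{lem:weak}
If $H$ omits some tree with $p\ge1$ edges, then $k_t(H)\le\frac{|H|}p\binom pt$ for $t\ge1$. If $p,t\ge2$, then also $k_t(H)\le e(H)\binom pt/\binom p2$.
\end{lemma}

\begin{proof}
The cases $p=1$ and $t=1$ are trivial. Otherwise every neighborhood omits the tree obtained by deleting a leaf, so induction gives $t\,k_t(H)\le\sum_v\frac{d(v)}{p-1}\binom{p-1}{t-1}$. This is the second bound, and Theorem~\ref{thm:ES} turns it into the first.
\end{proof}

\begin{lemma}\label{lem:easy}
Let $G$ be $T$-free.
\begin{enumerate}[(i)]
\item Every copy of $K_m$ in $G$ is a component.
\item A vertex of degree at least $m$ lies in no subgraph of minimum degree at least $m-\lambda$.
\item If $m\ge3$ and $d(v)\ne m-1$, then $G[N(v)]$ omits some tree with $m-2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), an edge leaving the clique could serve as a pendant edge of $T$. For (ii), map a vertex of $T$ with $\lambda$ leaf neighbors to the given vertex, embed everything except those leaves greedily in the subgraph, and add the leaves last. Part (iii) is trivial if $d(v)\le m-2$. If $d(v)\ge m$, delete a leaf and its neighbor $x$ from $T$, and complete the resulting forest to a tree on $m-1$ vertices. A copy of this tree in $N(v)$ would extend to a copy of $T$ with $x$ at $v$.
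\end{proof}

\section{Outline of the proof}\label{sec:outline}

Call a graph \emph{reduced} if it is $T$-free and $K_m$-free and has at least $m$ vertices. By Lemma~\ref{lem:easy}(i), our task is to prove strict inequalities for reduced graphs.

For part (a) the key is Lemma~\ref{lem:easy}(iii). Apart from two local configurations, which we remove directly, it yields the bound that Cutler and Radcliffe obtain from their ``strong inequalities''.

Part (b) reduces to $t=3$. We consider a smallest counterexample $G$ for a large tree and proceed in four steps.
\begin{enumerate}[I)]
\item We show that $G$ contains no almost complete graph on about $m$ vertices. Otherwise we could either delete it and use induction, or embed $T$. It follows that $n=O(m)$.
\item We use the regularity lemma to show, roughly, that a vertex of degree above $m$ has no neighbor of degree above $3m/4$.
\item Such a vertex would force too many vertices to lie in few triangles. From this we deduce that $G$ is almost $m$-regular.
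\item We embed $T$ in the almost regular graph, which is a contradiction.
\end{enumerate}

\section{The strong bound}\label{sec:strong}

\begin{theorem}\label{thm:total}
If $m\ge4$ and $G$ is a reduced graph on $n$ vertices, then $k(G)<F(n)$.
\end{theorem}

In this section $G$ is a smallest counterexample. Thus every proper induced subgraph $H$ has $k(H)\le F(|H|)$, with equality only if $H$ is complete and $|H|<m$. Theorem~\ref{thm:CR} gives $\Delta(G)\ge m$, so by Lemma~\ref{lem:easy}(ii) some vertex $u$ has degree at most $m-2$. If $b=m-1$, then $k(G)\le k(G-u)+2^{m-2}<F(n-1)+2^{m-2}=F(n)$. Hence $b\le m-2$.

Let $R_v$ be the graph, without isolated vertices, formed by the nonadjacent pairs in $N(v)$.

\begin{lemma}\label{lem:R}
If $d(v)=m-1$, then $R_v$ is not empty, not a star, and not $2K_2$.
\end{lemma}

\begin{proof}
It is not empty because $G$ is $K_m$-free. We note next that a clique of order $m-1$ cannot contain distinct vertices $z,z'$ with at least two and at least one outside neighbors, respectively. Otherwise, remove two leaves from $T$ and place the rest in the clique, with the neighbors of those leaves at $z$, or at $z$ and $z'$.

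Suppose that $R_v$ is a star with center $y$. Then $K=N[v]\wo\{y\}$ is a clique of order $m-1$, and by the preceding remark each of its vertices has at most one outside neighbor. So the outside vertices have disjoint neighborhoods in $K$, each of size at most $m-2$. By convexity at most $2^{m-1}-1+2^{m-2}$ cliques meet $K$, and equality requires two outside vertices with $m-2$ and $1$ neighbors in $K$. On the other hand,
\[
F(n)-F(n-m+1)=2^m-1-2^b\ge2^{m-1}-1+2^{m-2}.
\]
Therefore equality holds throughout, $b=m-2$, and $G-K$ is a clique of order $m-1$. This clique contradicts the remark.

Suppose that $R_v=2K_2$, so that $m\ge5$. We claim that no $z\in N[v]$ has degree at least $m$. Let $x,x'$ be the second and third vertices of a longest path in $T$. Delete the neighbors of $x$ other than $x'$, all of which are leaves, and enlarge the result to an $m$-vertex tree in which $x$ is a leaf. This tree has two disjoint non-edges, one of which contains $x$. If $m\ge6$ it also has two disjoint non-edges avoiding $x$. Since $z\ne v$, either $z\in V(R_v)$ or $m\ge6$. So the tree embeds in $N[v]$ with $x$ at $z$, and $d(z)\ge m$ allows us to restore the deleted leaves and obtain $T$. This proves the claim.

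Thus only the four vertices of $R_v$ can have neighbors outside $N[v]$, and each has at most one. The number of cliques meeting $N[v]$ is then at most $9\cdot2^{m-4}-1+8<2^m-1=F(n)-F(n-m)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Put $P_v(z)=\sum_sk_s(G[N(v)])z^s$ and $w(v)=\int_0^1P_v(z)\,dz$, so that $k(G)=1+\sum_vw(v)$. With $\mu=(2^{m-1}-2)/(m-2)$, we claim that
\begin{equation}\label{eq:w}
w(v)\le1+\frac{d(v)}{m-1}(\mu-1).
\end{equation}
If $d(v)\ne m-1$, Lemmas~\ref{lem:weak} and \ref{lem:easy}(iii) give $P_v(z)\le1+\frac{d(v)}{m-2}((1+z)^{m-2}-1)$, which integrates to \eqref{eq:w}. If $d(v)=m-1$, then by Lemma~\ref{lem:R} the graph $R_v$ contains a triangle, a three-edge path, $K_{1,2}\cup K_2$, or $3K_2$. The independence polynomials of these graphs are
\[
1+3z,\qquad(1+z)(1+3z),\qquad(1+2z)(1+3z+z^2),\qquad(1+2z)^3 .
\]
On $[0,1]$ each is at most $2(1+z)^{s-2}$, where $s$ is the order of the graph. So $P_v(z)\le2(1+z)^{m-3}$ and $w(v)\le\mu$, as claimed.

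Summing \eqref{eq:w} and using Theorem~\ref{thm:ES}, we get $k(G)\le1+n\mu$. This is strict when $m=4$. Indeed, equality in \eqref{eq:w} at a vertex of degree at least $4$ would give two triangles sharing just that vertex, and these contain every tree with four edges.

For $a=1$ we have $F(n)-1-n\mu=2+2^b-(b-m+4)\mu$. Also $\mu\le2^{m-3}+1$, with equality only for $m=4$. Since $b\le m-2$, the difference is positive, except that it vanishes for $(m,b)=(4,2)$. Increasing $a$ by one adds the positive value taken at $a=1$, $b=0$. Hence $k(G)<F(n)$.
\end{proof}

\section{Critical graphs}\label{sec:critical}

We turn to triangles. Let $\tau_H(v)$ be the number of triangles of $H$ containing the vertex $v$, and let $\tau_H(U)$ be the number meeting the set $U$. The following inequality comes from \cite{Chase,CD}.

\begin{lemma}[Chase; Chao, Dong]\label{lem:CD}
Every graph $H$ satisfies
\[
\sum_v\tau_H(N[v])\le\sum_v\left(\tau_H(v)+\binom{d(v)}3\right)\le\sum_v\binom{d(v)+1}3 .
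\]
\end{lemma}

\begin{proof}
A triangle and an adjacent vertex outside it span $4$, $5$ or $6$ edges. Such a $4$-set arises in this way $1$, $2$ or $4$ times respectively, and this is also the number of its vertices adjacent to the other three.
\end{proof}

\begin{definition}
A graph $G$ on $n$ vertices is \emph{critical} for $T$ if it is reduced, $k_3(G)\ge f(n)$, and $n$ is as small as possible.
\end{definition}

\begin{lemma}\label{lem:critical}
Let $m\ge3$ and let $G$ be critical.
\begin{enumerate}[(i)]
\item Every subgraph $H$ with $|H|<n$ has $k_3(H)\le f(|H|)$.
\item If $b\ge1$, then $\tau_G(v)>\binom{b-1}2$ for all $v$. In particular $\delta(G)\ge b$.
\item $\Delta(G)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from minimality, since $G-v$ is reduced when $b\ge1$. Suppose that $\Delta(G)<m$. By (i) and superadditivity, $\tau_G(N[v])\ge\binom{d(v)+1}3$ for all $v$. Lemma~\ref{lem:CD} then shows that all neighborhoods are complete, so $G$ is a disjoint union of at least two cliques of order less than $m$. Moving a vertex into a largest one increases the number of triangles, so $k_3(G)<f(n)$, a contradiction.
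\end{proof}

\begin{theorem}\label{thm:tri}
No tree with sufficiently many edges has a critical graph.
\end{theorem}

Suppose otherwise. Until the end of Section~\ref{sec:def} we fix a sequence of trees $T$ and critical graphs $G$ with $m\to\infty$. Asymptotic notation refers to this sequence, inequalities are claimed for large $m$, and we pass to subsequences freely. In particular we assume that $\lambda=o(m)$ or $\lambda=\Omega(m)$.

Havet, Reed, Stein and Wood \cite[Theorem 1.3]{HRSW} proved that, for some absolute constant $\gamma\in(0,1)$, every graph with minimum degree at least $(1-\gamma)m$ and maximum degree at least $m$ contains all trees with $m$ edges. (Zhao and Peng \cite{ZP} also combine this theorem with vertex deletion.) By Lemma~\ref{lem:critical},
\[
\beta:=b/m\le1-\gamma .
\]

\section{Limbs and slots}\label{sec:limbs}

\begin{definition}
A \emph{limb} of $T$ is a subtree consisting of a vertex $x$, its \emph{base}, and some of the components of $T-x$. For disjoint sets $K,U\of V(G)$, a \emph{$j$-escape} of a limb from $K$ to $U$ is an embedding of it in $G[K\cup U]$ with the base in $K$ and at least $j$ vertices in $U$.
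\end{definition}

Let $1\le j\le m$. Root $T$ and take a deepest vertex $x$ with at least $j$ proper descendants. The subtrees rooted at the children of $x$ have at most $j$ vertices each. Adding them to $x$ one at a time produces a limb with between $j$ and $2j$ edges. The same procedure finds smaller limbs inside a given limb, rooted at its base.

\begin{lemma}\label{lem:escape}
Let $K,U\of V(G)$ be disjoint, with $K\ne\emptyset$, and let $j\ge1$.
\begin{enumerate}[(i)]
\item Suppose that $\delta(G[K])\ge m-j$. An embedding of a subtree extends to $T$ if it uses at least $j$ vertices outside $K$ and maps every vertex with an unembedded neighbor into $K$.
\item If $\delta(G[K])\ge|K|/2$ and $e(K,U)\ge10j(|K|+|U|)$, then every limb with between $2j$ and $4j$ edges has a $j$-escape from $K$ to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend greedily in $K$. Before each step at most $m-j$ vertices of $K$ are used, including the one we extend from.

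For (ii), take a bipartite subgraph of minimum degree at least $10j$ with one side $A\of K$ and the other in $U$. If at least $j$ vertices of the limb have odd distance from the base, embed it greedily with the base in $A$. Otherwise, map the base to a vertex of $K$ with at least $|A|/2\ge5j$ neighbors in $A$, map its neighbors into $A$, and continue greedily.
\end{proof}

When $\lambda=o(m)$ we use the familiar dichotomy between leaves and bare paths (see \cite{Kri}).

\begin{definition}
A \emph{block} of a rooted tree is either a vertex together with all its leaf children, or a path $psp'$ in which $s$ is a child of $p$ and $p'$ is the only child of $s$. The \emph{slots} of the block are the leaves in the first case, and $s$ in the second.
\end{definition}

A block of $T$ has at most $\lambda$ slots. The neighbors of a slot lie in its block and are not slots.

\begin{lemma}\label{lem:blocks}
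Suppose that $\lambda=o(m)$, and that $T_0\of T_1$ are limbs with $|T_0|=o(m)$ and $|T_1|=\Omega(m)$. Root $T$ at the base of $T_0$. Then $T_1-V(T_0)$ contains disjoint blocks of $T$ with $\Omega(m)$ slots in total.
\end{lemma}

\begin{proof}
Let $N=|T_1|$. If $T_1$ has at least $N/10$ childless vertices, group them by parent. Otherwise fewer than $N/10$ vertices of $T_1$ have two or more children, and they have fewer than $N/5$ children altogether. Then at least $N/2$ vertices are only children and have exactly one child. Each is the slot of a three-vertex block that meets at most four others. In both cases we get disjoint blocks of $T_1$ with at least $N/10$ slots. Discarding those that meet $T_0$ or contain the base of $T_1$ costs at most $|T_0|+2(\lambda+1)$ slots and leaves blocks of $T$.
\end{proof}

Given these blocks and an embedding of $T_0$, we \emph{extend randomly} in a subgraph $J$ as follows. List the remaining vertices of $T_1$ so that parents precede children and each block is consecutive. Map each in turn to a uniformly random unused $J$-neighbor of the image of its parent. We analyze this process with the next lemma.

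\begin{lemma}\label{lem:cheb}
Let $0\le c_i\le\lambda$ and $\sum c_i=\Omega(m)$. Suppose that random variables $\xi_i\in[0,c_i]$ are revealed in turn, and that given the past $\xi_i$ has mean at least $pc_i$, where $p=\Omega(1)$. Then $\sum\xi_i<\frac p2\sum c_i$ with probability $O((1-p)\lambda/m)$.
\end{lemma}

\begin{proof}
The conditional variance of $\xi_i$ is at most the conditional mean of $(c_i-\xi_i)^2$, which is at most $(1-p)\lambda c_i$. Apply Chebyshev's inequality to the sum of the martingale differences.
\end{proof}

\section{Near-cliques}\label{sec:near}

A \emph{near-clique} is a set of $(1+o(1))m$ vertices spanning $(1-o(1))m^2/2$ edges. Trees have been embedded in such sets in \cite{HRSW,BPS,ReedStein}. As in \cite{BPS}, we first spend a small limb on exceptional vertices.

\begin{theorem}\label{thm:near}
Along no subsequence does $G$ contain a near-clique.
\end{theorem}

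Suppose that it does. Discarding $o(m)$ vertices gives a set $K^\circ$ with $\delta(G[K^\circ])\ge(1-\kappa^3)m$ and $|K^\circ|\le(1+\kappa^3)m$, where $\kappa\to0$ so slowly that $\kappa^3m\to\infty$. Let $X^\circ$ be the set of vertices outside $K^\circ$ with at least $\kappa m$ neighbors in it. Then $|X^\circ|<\kappa m$. Otherwise Lemma~\ref{lem:escape}, applied to $K^\circ$ and $\lceil\kappa m\rceil$ of these vertices with $j=\lceil\kappa^3m\rceil$, would embed $T$.

Put $\eps=\sqrt\kappa$, and let $K$ be the set of vertices with at least $(1-\eps)m$ neighbors in $K^\circ$. Thus $K^\circ\of K\of K^\circ\cup X^\circ$, and $|K|=m+i$ with $|i|\le2\kappa m$. For any vertex $v$ write
\[
h(v)=|N(v)\cap K|,\qquad\bar h(v)=|K\wo N[v]|,\qquad g(v)=|N(v)\wo K| .
\]
For $w\notin K$ let $y_w=h(w)/m$, so that $y_w\le1-\eps+\kappa$. Finally, put
\[
\theta=1-\beta^2\ge\gamma,\qquad Z=\{w\notin K:y_w>\theta-\eps/2\}\of X^\circ .
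\]

\begin{lemma}\label{lem:Z}
If $w\in Z$, then $\beta^2\ge\eps/3$ and $g(w)\le(1-y_w+6\kappa)m$.
\end{lemma}

\begin{proof}
Write $y=y_w$. From $\eps-\kappa\le1-y<\beta^2+\eps/2$ we get $\beta^2\ge\eps/3$. Then $\beta-\beta^2\ge\gamma\beta\ge2\eps$, so $1-y\le\beta-\eps$. Let $U^\circ=V(G)\wo(K^\circ\cup X^\circ)$. Each vertex of $U^\circ$ has at least $b-2\kappa m\ge(1-y+5\kappa)m$ neighbors in $U^\circ$. If the bound on $g(w)$ fails, then $w$ too has at least $(1-y+5\kappa)m$ neighbors there.

Let $j=\lceil\kappa m\rceil$, root $T$, and take a deepest vertex $x$ with at least $j$ proper descendants. Add the subtrees below $x$ one at a time, until all are used or the limb has at least $(1-y+2\kappa)m$ edges. This limb has between $j$ and $(1-y+4\kappa)m$ edges, so it embeds greedily with $x$ at $w$ and all other vertices in $U^\circ$. At most $(y-2\kappa)m$ neighbors of $x$ remain, and we place them in $N(w)\cap K^\circ$. Lemma~\ref{lem:escape}(i), applied to $K^\circ$, now completes a copy of $T$.
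\end{proof}

Let $E=k_3(G[K])+f(n-|K|)-f(n)$, and let $N_1$ be the number of triangles with exactly one vertex in $K$.

\begin{lemma}\label{lem:count}
There are numbers $c_w\le(\theta-\gamma\eps/2)y_w$, with $c_w=y_w^2$ for $w\notin Z$, such that
\begin{equation}\label{eq:count}
0\le2E+2N_1+m^2\sum_{w\notin K}c_w .
\end{equation}
Moreover,
\begin{equation}\label{eq:E}
2E\le\bigl(\theta i+O(\kappa|i|)\bigr)m^2-\sum_{v\in K}h(v)\bar h(v).
\end{equation}
\end{lemma}

\begin{proof}
At most $\sum_wy_w^2m^2/2$ triangles have exactly two vertices in $K$, and at most $f(n-|K|-|Z|)+\sum_{w\in Z}g(w)^2/2$ have none. If $Z\ne\emptyset$, then $\kappa=o(\beta)$ by Lemma~\ref{lem:Z}. Hence each increment of $f$ between $n-|K|-|Z|$ and $n-|K|$ is $(\beta^2+O(\kappa))m^2/2$. Since $k_3(G)\ge f(n)$, we obtain \eqref{eq:count} with $c_w=y_w^2\le(\theta-\eps/2)y_w$ for $w\notin Z$, and with
\[
c_w=y_w^2+(1-y_w)^2-\beta^2+O(\kappa)=\theta y_w-(1-y_w)(2y_w-\theta)+O(\kappa)
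\]
for $w\in Z$. In the latter case $(1-y_w)(2y_w-\theta)\ge(\eps-\kappa)(\theta-\eps)$, which gives the bound on $c_w$.

Each triple in $K$ spanning one or two edges is counted twice by $\sum_Kh\bar h$, and no other triple is counted. This gives Goodman's bound \cite{Good},
\begin{equation}\label{eq:good}
k_3(G[K])\le\binom{m+i}3-\frac12\sum_{v\in K}h(v)\bar h(v).
\end{equation}
Now $\binom{m+i}3-\binom m3=(i+O(\kappa|i|))m^2/2$ and $f(n)=\binom m3+f(n-m)$. Also
\[
f(n-m-i)-f(n-m)\le\bigl(-\beta^2i+O(\kappa|i|)\bigr)m^2/2 .
\]
Indeed, the left side is $\binom{b-i}3-\binom b3$ if $i\le b$, while if $i>b$ it is at most $0$ and $\beta\le2\kappa$. Together these give \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} when $\lambda=\Omega(m)$]
By Lemma~\ref{lem:easy}(ii), every $v\in K$ has degree at most $m-1$. So $\sigma(v):=m-1-h(v)=\bar h(v)-i$ satisfies $\sigma(v)\ge g(v)\ge0$. We claim that, for a constant $C$,
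\begin{equation}\label{eq:sigma}
2E<-(\theta-C\kappa)\sum_{v\in K}\sigma(v)h(v).
\end{equation}
If $i\le0$, the weak inequality follows from \eqref{eq:E}, since $\sum_Kh\le m^2$. The sum is positive because $G[K]\ne K_m$, so increasing $C$ makes the inequality strict. If $i>0$, substitute $h\bar h=(m-1)i+\sigma(h-i)$ in \eqref{eq:good} to get
\[
k_3(G[K])\le f(m+i)-\frac{i(m-i)}2-\frac12\sum_{v\in K}\sigma(v)(h(v)-i),
\]
and use superadditivity.

Put $\rho(v)=(\theta-C\kappa)h(v)-g(v)$. As $2N_1\le\sum_Kg^2$, inequalities \eqref{eq:count} and \eqref{eq:sigma} give
\begin{equation}\label{eq:rho}
\sum_{w\notin K}\ \sum_{v\in N(w)\cap K}\rho(v)=\sum_{v\in K}g(v)\rho(v)<m^2\sum_{w\notin K}c_w .
\end{equation}
We have $\rho\ge(\theta-O(\eps))m\ge\gamma m/2$ on $K$, and $\rho\ge(\theta-O(\kappa))m$ on $K^\circ$. If $y_w\le\gamma/2$, the inner sum is therefore at least $y_w^2m^2=c_wm^2$. If $y_w>\gamma/2$, it is at least $(y_w-\kappa)(\theta-O(\kappa))m^2\ge c_wm^2$, since $\kappa=o(\eps)$. This contradicts \eqref{eq:rho}.
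\end{proof}

Now assume that $\lambda=o(m)$. Put $\eta=\gamma/500$, $X=\{w\notin K:y_w\ge\eta\}\of X^\circ$, and $U=V(G)\wo(K\cup X)$. Define
\[
D=\frac1m\sum_{v\in K\cup X}\bar h(v),\qquad j=m+1-|K\cup X|+\lfloor D/2\rfloor .
\]
Both $D$ and $j$ are $O(\eps m)$. Fix a limb $T_1$ with between $\eta m/10$ and $\eta m/4$ edges.

\begin{lemma}\label{lem:absorb}
No limb $T_0\of T_1$ with $o(m)$ vertices has a $j$-escape from $K$ to $U$.
\end{lemma}

\begin{proof}
Given such an escape, choose blocks by Lemma~\ref{lem:blocks} and extend randomly in $G[K]$. Say that $w\in K\cup X$ \emph{fits} a slot if $w$ is adjacent to the images of all neighbors of the slot. Put $\alpha_w=|K\wo N(w)|/m$. At each step all but $\eta m/2$ vertices of $K$ are available, so the chosen vertex is adjacent to $w$ with probability at least $\max(\eta/3,1-2\alpha_w)$. Given the past, $w$ therefore fits all the slots of the next block with probability at least $\max(\eta^2/9,1-4\alpha_w)$.

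Call $w$ \emph{good} if it fits at least $cm$ slots, where $c>0$ is a small constant. By Lemma~\ref{lem:cheb}, the expected number of vertices of $K\cup X$ that are not good is $o(\sum\alpha_w)=o(D+2)$. Fix an outcome with at most $\lfloor D/2\rfloor$ of them. There are then at least $m+1-j$ good vertices.

We add the remaining vertices of $T$ one at a time, each on a vertex of $K$, and only slots will ever be moved. Let $v\in K$ be the image of the parent of the next vertex. If $v$ has an unused neighbor in $K$, we use it. Otherwise all but $\eps m$ of the used vertices lie in $N(v)\cap K$. At most $m-j$ vertices of $K\cup X$ are used, so some good vertex $w$ is unused. Since $c>\eps$, it fits a slot whose current image lies in $N(v)\cap K$. Move that slot to $w$ and put the new vertex in the vacated place. In the end we obtain a copy of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} when $\lambda=o(m)$]
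Taking $T_0$ to be a single vertex in Lemma~\ref{lem:absorb} shows that $j\ge1$. We claim that
\begin{equation}\label{eq:out}
e(K,U)\le50(j-1)m\qquad\text{and}\qquad N_1\le|K||X|^2+2\eta m\,e(K,U).
\end{equation}
If $j=1$, taking $T_0$ to be a pendant edge shows that $e(K,U)=0$, and both bounds follow.

If $j\ge2$, take $T_0$ with between $2j$ and $4j$ edges. Repeatedly delete from $G[U]$ a vertex of degree less than $4j$. Let $U'$ be the set of deleted vertices and $U^*=U\wo U'$. When it is deleted, a vertex has at most $\eta m+|X|+4j\le2\eta m$ undeleted neighbors in $G$. So $|U'|<m$, since otherwise some $m$ vertices would meet at most $2\eta^2m^3<\binom m3$ triangles, contrary to Lemma~\ref{lem:critical}(i). As $T_0$ has no $j$-escape, each vertex of $K$ has fewer than $4j$ neighbors in $U^*$, and Lemma~\ref{lem:escape}(ii) gives $e(K,U')<10j(|K|+m)$. Hence $e(K,U)\le25jm$, which implies the first bound. For the second, charge each triangle counted by $N_1$ that meets $U$ to one of its edges between $K$ and $U$, using the earliest deleted vertex if there is one. No edge is charged more than $2\eta m$ times.

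Let $S=D-i-|X|$, so that $S\ge D/2+j-1$. Each vertex of $X$ contributes at least $\eps/2$ to $D$. Thus $S>0$, for otherwise $D=|X|=i=0$ and $G[K]=K_m$. It also follows that $|X|$ and $|i|$ are $O(S/\eps)$, so $\kappa(|X|+|i|)=O(\eps S)$. By \eqref{eq:out},
\[
\frac{2N_1}{m^2}+\sum_{w\in U}c_w\le O(\kappa|X|)+\frac{5\eta\,e(K,U)}m\le\frac\gamma2S+O(\eps S).
\]
By \eqref{eq:E}, using $h\ge(1-\eps)m$ on $K$ and $\theta\le1$,
\[
\frac{2E}{m^2}+\sum_{w\in X}c_w\le\theta\Bigl(i-\frac1m\sum_{v\in K}\bar h(v)+\sum_{w\in X}y_w\Bigr)+O(\eps S)=-\theta S+O(\eps S).
\]
Since $\theta\ge\gamma$, the sum of these two bounds contradicts \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{cor:dense}
Along no subsequence does $G$ have a nonempty subgraph $H$ with $k_3(H)\ge(1-o(1))|H|m^2/6$. Consequently $n=O(m)$ and $\beta=\Omega(1)$.
\end{corollary}

\begin{proof}
Given such an $H$, put $p_v=d_H(v)/m$ and $q_v=2\tau_H(v)/m^2$. Theorem~\ref{thm:ES}, applied to $H$ and to its neighborhoods, shows that $p_v$ has mean at most $1$ and that $q_v\le\min(p_v,p_v^2)$. Since $q_v$ has mean at least $1-o(1)$, both means are $1-o(1)$. If $A=\{v:p_v\le1/4\}$, then Theorem~\ref{thm:ES} for $H-A$ gives $e(H)\le|A|m/4+(|H|-|A|)m/2$, so $|A|=o(|H|)$. Thus almost all vertices have $p_v>1/4$ and $p_v-q_v=o(1)$, and hence $p_v\ge1-o(1)$. One of them has $p_v\le1+o(1)$, and its neighborhood is a near-clique. If $n/m\to\infty$ or $\beta\to0$, we could take $H=G$.
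\end{proof}

\section{Seeds and shrubs}\label{sec:reg}

Call a set $A$ \emph{matchable} in a graph if there is a permutation $\pi$ of $A$ with $\pi(v)$ adjacent to $v$ for all $v\in A$. The next proof follows the method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, which cuts a tree into small pieces and spreads them over a matching of regular pairs. Related allocations, in greater generality, appear in \cite{DPRS}.

\begin{lemma}\label{lem:reg}
Fix $0<\eta<1/100$ and put $M=(1+10\eta)m$. Then $G$ has a spanning subgraph $G'$ with $e(G')\ge e(G)-\eta m^2$ and the following property. If $A$ is matchable in $G'$, then no edge $u_1u_2$ of $G'$ has $|N_{G'}(u_1)\cap A|\ge M$ and $|N_{G'}(u_2)\cap A|\ge3M/4$.
\end{lemma}

\begin{proof}
Choose constants $\eps\ll\rho\ll\eta$, small also in terms of the bound on $n/m$. Szemer\'edi's regularity lemma (see \cite{KS}) partitions all but $\eps n$ vertices into $q$ \emph{clusters} of equal size $N$, where $1/\eps\le q\le q_0(\eps)$, so that all but $\eps q^2$ pairs of clusters are $\eps$-regular. Call clusters $Y,Z$ \emph{adjacent} if they form a regular pair of density $d(Y,Z)\ge\rho$. In that case, for $Z'\of Z$ with $|Z'|>\eps N$, at most $\eps N$ vertices of $Y$ have fewer than $(d(Y,Z)-\eps)|Z'|$ neighbors in $Z'$, and at most $\eps N$ have more than $(d(Y,Z)+\eps)|Z'|$.

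Let $G'$ consist of the edges between adjacent clusters $Y,Z$ whose ends each have at most $(d(Y,Z)+\eps)N$ neighbors in the other cluster. This discards $O(\rho n^2)$ edges. Suppose that $A,u_1,u_2$ violate the conclusion, and let $C_i$ be the cluster containing $u_i$. We will embed $T$ in $G$. Choose a constant $\zeta\ll1/q_0$.

\emph{Cutting the tree.} Root $T$ and color it properly with colors $1$ and $2$. Repeatedly take a deepest vertex whose remaining subtree has more than $\zeta m$ vertices, put it in a set $W$, and cut that subtree off. Add the root to $W$ and close $W$ under lowest common ancestors. Each component of $T-W$ now has one neighbor in $W$ above it and at most one below. Whenever these two have different colors, add the parent of the lower one to $W$. After that, add to $W$ every vertex adjacent to two vertices of $W$.

Call the vertices of $W$ \emph{seeds} and the components of $T-W$ \emph{shrubs}. There are $O(1/\zeta)$ seeds, and each shrub has at most $\zeta m$ vertices. The top vertex of a shrub, its \emph{head}, is adjacent to one seed. At most $|W|$ shrubs have a second vertex, the \emph{tail}, adjacent to a second seed, which has the same color as the first. The \emph{type} of a shrub is the color of its seeds. Its \emph{near class} is the color class containing its head and any tail, and the other is its \emph{far class}. Let the shrubs of type $i$ have $m_i$ vertices in total. We name the colors so that $m_2\le m_1$, and note that $m_1+m_2\le m$.

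\emph{Embedding the seeds.} In each cluster $Y$ fix a set $Q_Y$ of $\lfloor\eta N\rfloor$ vertices. If $Y$ is adjacent to $C_i$, call a vertex of $C_i$ \emph{typical to $Y$} if it is adjacent to at least a $d(C_i,Y)-\eps$ fraction of each of $Q_Y$ and $Y\wo Q_Y$. All but $2\sqrt\eps N$ vertices of $C_i$ are typical to all but $\sqrt\eps q$ of the clusters adjacent to $C_i$. These vertices of $C_1$ and $C_2$ span a bipartite graph of density at least $\rho/2$. Embed the bounded forest $T[W]$ in it, with color $i$ in $C_i$.

\emph{Splitting a matching.} Giving weight $1/2$ to $v\pi(v)$ for each $v\in A$, we obtain nonnegative weights on the adjacent pairs of clusters, with total $|A\cap Y|$ at each $Y$. An extreme point of the polytope of such weightings has at most $q$ nonzero weights. Take one, discard the weights below $\sqrt\eps N$, and round the others down. This yields a family $\M$ of disjoint pairs in $A$, not necessarily edges, each joining adjacent clusters. It covers all but $3\sqrt\eps n$ vertices of $A$, and it joins each cluster to at most $\eps^{-1/2}$ others.

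Choose $P_1,P_2\of A$ so that, in each cluster $Y$, we have $|P_i\cap Y|=|N_{G'}(u_i)\cap A\cap Y|$ and one of $P_1\cap Y$, $P_2\cap Y$ contains the other. Then $P_i$ meets only clusters adjacent to $C_i$, and $|P_i\cap Y|\le(d(C_i,Y)+\eps)N$. With $L=(1+9\eta)m$, the family $\M$ covers at least $L$ vertices of $P_1$ and at least $3L/4$ of $P_2$.

Order $\M$ so that the pairs $e$ with $|e\cap P_2|\ge|e\cap P_1|$ come first. Let $\M_2$ be the shortest initial segment covering at least $m_2+4\eta m$ vertices of $P_2$. It covers $s\le m_2+4\eta m+2\le L/2$ of them. Put $\M_1=\M\wo\M_2$. If every pair in $\M_2$ is of the first kind, then $\M_1$ covers at least $L-s$ vertices of $P_1$. If not, then every $e\in\M_1$ has $|e\cap P_1|\ge2|e\cap P_2|$, so $\M_1$ covers at least $2(3L/4-s)\ge L-s$ of them. Hence $\M_i$ covers at least $m_i+4\eta m$ vertices of $P_i$, for $i=1,2$.

\emph{Allocating the shrubs.} Independently for each shrub, of type $i$ say, choose uniformly a vertex $z\in P_i$ that is covered by $\M_i$ and lies in a cluster to which the seeds of the shrub are typical. There are at least $(1+3\eta)m_i$ choices. Charge the near class to $z$ and the far class to the partner of $z$ in $\M_i$. Each class will be embedded in the cluster where it is charged. The expected number of tree vertices charged to any one vertex is at most $1/(1+3\eta)\le1-2\eta$, and the charge on any set has variance at most $\zeta m^2$. By Chebyshev's inequality we may fix an outcome in which, for every cluster $Y$, each $Y'\in\{Y,P_1\cap Y,P_2\cap Y\}$ has charge at most $(1-2\eta)|Y'|+\eps N$.

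For each head allocated to $Y$ we reserve a different unused neighbor of its seed in $Y\wo Q_Y$. We treat first the type $i$ for which $P_i\cap Y$ is smaller. When we come to a head of either type $i$, all heads treated so far in $Y$ are charged to $P_i\cap Y$. With $d=d(C_i,Y)\ge\rho$, the number of choices is thus at least
\[
(d-\eps)(1-\eta)N-(1-2\eta)(d+\eps)N-\eps N-|W|>0 .
\]

\emph{Embedding the shrubs.} We embed the shrubs one at a time. The \emph{pool} of $Y$ is the set of vertices of $Y\wo Q_Y$ that are neither reserved nor used when the current shrub is begun. By the bound on the charge of $Y$, it always has at least $\eta N/2$ vertices. Call a vertex of $Y$ \emph{dead} for an adjacent cluster $Z$ if it has fewer than $\rho\eta N/4$ neighbors in the pool of $Z$. Pools only shrink, so dead vertices stay dead, and at most $\eps N$ vertices of $Y$ are ever dead for $Z$.

Consider a shrub whose near and far classes are allocated to $Y$ and $Z$. We embed it from the top down, using only vertices that are not dead for the opposite cluster. The head goes to its reserved vertex unless that is dead, in which case it goes to a neighbor of its seed in $Q_Y$. A tail goes into the set $Q'$ of unused neighbors of its seed in $Q_Y$, and we choose the image of its parent to have at least $\rho|Q'|/2$ neighbors in $Q'$. All vertices other than heads and tails go to the pools.

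Since $\M$ joins $Y$ to at most $\eps^{-1/2}$ clusters, at most $\sqrt\eps N+2|W|$ vertices of $Q_Y$ are ever used. So a seed typical to $Y$ always has at least $\rho\eta N/2$ unused neighbors in $Q_Y$. Whenever a choice is made there are therefore at least $\rho^2\eta N/4-\zeta m$ candidates, of which at most $2\eps N$ are unsuitable. Thus $T$ embeds in $G$, a contradiction.
\end{proof}

\section{Deficiency}\label{sec:def}

Apply Lemma~\ref{lem:reg} with $\eta\to0$ slowly. Then $M=(1+o(1))m$ and, as $n=O(m)$, passing to $G'$ destroys $o(m^3)$ triangles. For a subgraph $H$ put $d^*_H(v)=d_H(v)/M$ and $\tau^*_H(v)=2\tau_H(v)/M^2\le d_H^*(v)^2$.

\begin{definition}
The \emph{deficiency} of $H$ is
\[
\df(H)=\frac1M\sum_{v\in V(H)}\bigl(1-\tau^*_H(v)\bigr)=\frac{|H|}M-\frac{6k_3(H)}{M^3}.
\]
\end{definition}

Since $k_3(G)\ge f(n)$, we have $\df(G')\le\beta-\beta^3+o(1)<2/5$.

\begin{lemma}\label{lem:maxdeg}
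$G'$ has an induced subgraph $H$ with $n-o(m)$ vertices and $\Delta(H)\le M$.
\end{lemma}

\begin{proof}
In this proof neighborhoods are taken in $G'$. The sets $A$ admitting an injection $\pi$ with $\pi(v)\in N(v)$ are the independent sets of a transversal matroid. Let $A$ be a basis maximizing $\sum_A\tau^*_{G'}$. The arcs $v\to\pi(v)$ form disjoint cycles and paths, each path ending outside $A$. Every such path has an even number of vertices in $A$, for otherwise pairing off all its vertices would enlarge $A$. Pairing off its vertices in $A$ shows that $A$ is matchable, and we now take $\pi$ to be a permutation.

Let $H=G'[A]$. Call a vertex of $H$ \emph{high} if $d^*_H>1$ and \emph{low} if $d^*_H\le3/4$. By Lemma~\ref{lem:reg}, all $H$-neighbors of a high vertex are low.

\emph{Vertices outside $A$.} Let $w\notin A$ be non-isolated, and let $C=I\cup\{w\}$ be the circuit in $A\cup\{w\}$. By Hall's theorem $S=N(C)$ has size $|I|$, so $S=\pi(I)\of A$. The set $C\wo S$ also violates Hall's condition, because its neighbors lie in $S\wo C$. Hence $C\cap S=\emptyset$. By the choice of $A$ we have $\tau^*_H(v)=\tau^*_{G'}(v)\ge\tau^*_{G'}(w)$ for all $v\in I$.

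A triangle meeting $I$ has two vertices in $S$. Let it give one unit to each of them if neither is high, and two units to the low one otherwise. A vertex $z\in S$ with $pM$ neighbors in $I$ lies in at most $p(d_H^*(z)-p)M^2$ such triangles. It therefore receives nothing if it is high, at most $2(3/8)^2M^2$ if it is low, and at most $M^2/4$ otherwise. As $|S|=|I|$,
\begin{equation}\label{eq:932}
\tau^*_{G'}(w)\le\frac1{|I|}\sum_{v\in I}\tau^*_H(v)\le\frac9{32},
\end{equation}
and $9/32$ may be replaced by $1/4$ if there is no high vertex. Deleting $w$ lowers the deficiency by at least $(1-3\tau^*_{G'}(w))/M$, so
\begin{equation}\label{eq:def}
\df(H)+\frac5{32}\cdot\frac{n-|A|}M\le\beta-\beta^3+o(1)<\frac25 .
\end{equation}

\emph{There is no high vertex.} Each triangle of $H$ contributes $2/M^2$ to $\tau^*_H$ at each of its vertices. Call a vertex \emph{huge} if $d_H^*>4/3$, and let a huge vertex divide its share of each triangle equally between the other two vertices. A high vertex that is not huge keeps $\tau^*_H\le\frac34d^*_H\le1$. A low vertex with $pM$ huge neighbors and $qM$ other neighbors in $H$ ends with at most $q^2+3pq\le\frac98(p+q)^2\le\frac{81}{128}$. Every other vertex ends with at most $1$. If some vertex is huge, its neighbors show that $\df(H)\ge\frac43\cdot\frac{47}{128}$. If some vertex is high but none is huge, its neighbors show that $\df(H)\ge1-\frac9{16}$. Both bounds contradict \eqref{eq:def}, so $\Delta(H)\le M$.

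\emph{Few vertices lie outside $A$.} Suppose that $n-|A|=\Omega(m)$. By Lemma~\ref{lem:critical}(ii), some $w\notin A$ has $\tau^*_{G'}(w)\ge\beta^2-o(1)>0$. Take $I$ and $S$ as above and let $s=|S|/M$. By the improved form of \eqref{eq:932}, the mean of $\tau^*_H$ on $I$ lies between $\beta^2-o(1)$ and $\min(s^2,1/4)$. Since $s-s\min(s^2,1/4)$ increases with $s$,
\[
\df(H)\ge s-s\min(s^2,1/4)\ge\beta-\beta^3-o(1).
\]
This again contradicts \eqref{eq:def}.
\end{proof}

\begin{lemma}\label{lem:regular}
$G$ has a subgraph $J$ with $n-o(m)$ vertices, with all degrees between $(1-o(1))m$ and $M$, and with $\df(J)<1/2$.
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{lem:maxdeg}. It lacks only $o(m^2)$ edges of $G$. For $v\in V(H)$ put $d=d_H(v)$, $x=d/M$ and $\Phi(v)=\tau_H(N_H[v])-\binom{d+1}3$. By Lemma~\ref{lem:critical}(i),
\[
\Phi(v)\ge f(n)-f(n-d-1)-\binom{d+1}3-o(m^3).
\]
The right side is at least $-o(m^3)$ by superadditivity. When $x\ge\beta-o(1)$ it equals
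\[
\bigl(1+\beta^3-(1+\beta-x)^3-x^3+o(1)\bigr)\frac{m^3}6=\bigl((1+\beta)(1-x)(x-\beta)+o(1)\bigr)\frac{m^3}2 .
\]
Now $\sum\Phi\le0$ by Lemma~\ref{lem:CD}, and $\delta(G)\ge b$. So all but $o(m)$ vertices have $\Phi(v)=o(m^3)$ and $x\ge\beta-o(1)$, and for these $x=\beta+o(1)$ or $x=1-o(1)$. In the first case $H-N_H[v]$ would have $(a+o(1))m$ vertices and at least $(a-o(1))m^3/6$ triangles, contrary to Corollary~\ref{cor:dense}. Deleting the $o(m)$ exceptional vertices therefore gives $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Lemma~\ref{lem:critical}(iii), $G$ has a vertex of degree at least $m$. Together with $V(J)$ it induces a subgraph of minimum degree at least $(1-o(1))m$. So Lemma~\ref{lem:easy}(ii) gives $\lambda=o(m)$.

From now on neighborhoods are taken in $J$. We claim that there is a constant $c\in(0,1)$ such that
\begin{equation}\label{eq:spread}
\sum_{p\in N(z)}|N(p)\wo N(v)|\ge cm^2\qquad\text{for all }z,v\in V(J).
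\end{equation}
Otherwise the sum is $o(m^2)$ for some $z,v$ along a subsequence. Then all but $o(m)$ vertices of $N(z)$ have a neighborhood differing from $N(v)$ in $o(m)$ vertices, and the same holds with $z$ and $v$ exchanged. If $|N(z)\cap N(v)|=\Omega(m)$, some vertex has both properties, so $N(z)$ and $N(v)$ differ in $o(m)$ vertices and $N(v)$ is a near-clique. If $|N(z)\cap N(v)|=o(m)$, then $N(v)$ spans $o(m^2)$ edges. In that case $\tau^*_J=o(1)$ on almost all of $N(z)$, and $\df(J)\ge1-o(1)$. Both are impossible, which proves \eqref{eq:spread}.

Take a limb $T_1$ with between $cm/20$ and $cm/8$ edges, and let $T_0$ consist of its base. Map the base to any vertex $u$ of $J$, choose blocks by Lemma~\ref{lem:blocks}, and extend randomly in $J$. Fix $v\in V(J)$ and condition on everything before some block. Apply \eqref{eq:spread} with $z$ the image of the parent of the top vertex of the block. It shows that each slot of the block lands outside $N(v)$ with probability at least $(cm^2-2|T_1|M)/M^2\ge c/2$.

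Call $v$ \emph{good} if at least $c'm$ vertices of $T_1$ land outside $N(v)$, where $c'>0$ is a small constant. By Lemma~\ref{lem:cheb}, each vertex is good with probability $1-o(1)$, uniformly in $v$. Fix an outcome in which $u$ and all but $o(m)$ other vertices are good. Until $T$ is completely embedded, a good vertex has at most $(1-c')m$ used neighbors, so it has an unused good neighbor. We can therefore finish the embedding greedily on good vertices, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to pass from triangles to larger cliques. We adapt the reduction of \cite{GLS}, with Lemma~\ref{lem:weak} taking the place of the degree bound. Choose $m_0\ge4$ so that Theorem~\ref{thm:tri} applies to all trees with at least $m_0$ edges.

\begin{lemma}\label{lem:lift}
If $m\ge m_0$, $3\le t\le m$, and $G$ is a reduced graph on $n$ vertices, then $k_t(G)<f_t(n)$.
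\end{lemma}

\begin{proof}
Let $\psi$ be the piecewise linear function with $\psi\bigl(\binom p2\bigr)=\binom p{t-1}$ for integers $p\ge1$. Its slopes $\binom p{t-2}/p$ are nonnegative and nondecreasing, so it is nondecreasing and convex. By the Kruskal--Katona theorem \cite{Kat,Kru}, a graph with $\binom p2+q$ edges, where $0\le q<p$, has at most $\binom p{t-1}+\binom q{t-2}$ cliques of order $t-1$. So each vertex $v$ of $G$ lies in at most $\psi(\tau_G(v))$ cliques of order $t$.

We use induction on $n$. Put $L=\binom{m-1}2$ and $\ell=\binom{b-1}2$, with $\ell=0$ if $b=0$. If $\tau_G(v)<\ell$ for some $v$, then $G-v$ is reduced and $k_t(G)<f_t(n-1)+\binom{b-1}{t-1}=f_t(n)$.

Otherwise let $\chi$ be the affine function that agrees with $\psi$ at $\ell$ and $L$. Its slope is at least $\psi(L)/L>0$. Each $v$ lies in at most $\chi(\tau_G(v))$ cliques of order $t$. This follows from convexity if $\tau_G(v)\le L$. If $\tau_G(v)>L$, it follows from Lemma~\ref{lem:weak} applied to $G[N(v)]$, which gives the bound $\tau_G(v)\psi(L)/L$. By Theorem~\ref{thm:tri} we have $\sum_v\tau_G(v)<3f(n)=amL+b\ell$. Hence
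\[
t\,k_t(G)\le\sum_v\chi(\tau_G(v))<am\,\psi(L)+b\,\psi(\ell)=t\,f_t(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For stars, part (a) is Theorem~\ref{thm:CR}. In all other cases, delete the copies of $K_m$ from $G$. They are components by Lemma~\ref{lem:easy}(i), so both sides of each inequality decrease by the same amount. If $b$ vertices remain, the bounds and the cases of equality are immediate. Otherwise what remains is reduced, and we need strict inequality. For (b) this is Lemma~\ref{lem:lift}, and for (a) with $m\ge4$ it is Theorem~\ref{thm:total}. The only tree left is the path with three edges. A reduced graph is then a forest, so it has at most $2n<7a+2^b=F(n)$ cliques.
\end{proof}

\end{document}
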